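# A greedy proof of the FPT approximation theorem for capacitated clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen-Addad and Li showed that capacitated $k$-median and $k$-means can be approximated within $3+\varepsilon$ and $9+\varepsilon$ in time $(k/\varepsilon)^{O(k)}n^{O(1)}$. We give a short deterministic proof. A greedy rule discards all but $\mathrm{poly}(k/\varepsilon)$ facilities, and we try all ways of opening $k$ of the rest. The analysis uses only triangle inequalities and one double count. A supplement also proves their two Euclidean approximation schemes without coresets.

## 1. Introduction

We are given clients $C$ and facilities $F$ in a metric space with distance $d$, an integer capacity $u_f$ for each facility, and an integer $k$. Let $n=|C|+|F|$. A solution opens at most $k$ distinct facilities and assigns every client to one of them, with at most $u_f$ clients assigned to $f$. To open exactly $k$, add unused facilities. We assume that a solution exists.

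Capacitated $k$-median minimizes the sum of the assignment distances. Capacitated $k$-means minimizes the sum of their squares.

**Theorem 1.** *For every $\varepsilon>0$, a deterministic algorithm computes a $(3+\varepsilon)$-approximation for capacitated $k$-median, and a $(9+\varepsilon)$-approximation for capacitated $k$-means, in time $(k/\varepsilon)^{O(k)}n^{O(1)}$. The metric and the capacities are arbitrary, and no constraint is violated.*

Without the word "deterministic", this is the main theorem of Cohen-Addad and Li [1, Theorem 1]. It improved the $(7+\varepsilon)$-approximation for $k$-median of Adamczyk et al. [2].

### Previous proofs

- The proof in [1] builds a coreset from a bicriteria solution by sampling in rings. It analyzes the coreset with martingales and flow rerouting, with additional arguments for $k$-means. It then guesses a leader and a radius for each cluster and applies color coding.
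- Prabhu, Schwiegelshohn, Shyam and Waingarten [3] recently simplified and sharpened the coreset step. They use a constant-factor uncapacitated solution, ring sampling, LP duality and uniform concentration. To obtain Theorem 1, this must be followed by the rest of [1].
- Goyal, Jaiswal and Kumar [4] obtain the same ratios by direct sampling. Their size bounds belong to clusters rather than facilities, so their result covers uniform capacities. Feng et al. [5] also treat capacitated clustering by sampling, which they use to find a client near each optimal center.
- Dai, Li and Peng [6] give a coreset-free $(3+\varepsilon)$-approximation for general capacities and every monotone symmetric norm. They use LP rounding, sampling, guessed pivots and radii, and color coding.

### What is new

All these proofs start by sampling clients. We prune the facilities instead. This needs no initial approximate solution, coreset, LP rounding, probability, color coding or aspect-ratio reduction. One argument handles both objectives. The only external algorithm is min-cost flow, which finds the best assignment to a given set of open facilities.

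The proof also gives more than [1]. The algorithm is deterministic. Moreover, given the optimum up to a factor of two, it reduces the instance to $\mathrm{poly}(k/\varepsilon)$ facilities in time $\mathrm{poly}(n/\varepsilon)$.

Scanning balls in order of radius is a classical idea [7, 8], and keeping $k$ spare facilities appears in the Euclidean section of [1]. The new ingredient is the order of the scan: we rank facilities by *how many clients they can serve within a given budget*. An earlier facility then has both a smaller ball and enough capacity to replace a later one.

Section 2 is the entire proof of Theorem 1. Section 3 is a supplement that proves the other two approximation theorems of [1]. The coreset construction of [1] is neither used nor reproved.

## 2. Proof of Theorem 1

Assume $\varepsilon\le 1/3$. Let $z=1$ for $k$-median and $z=2$ for $k$-means. For $S\subseteq C$ and a function $h$ on the clients, write

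$$\|h\|_S=\Big(\sum_{c\in S}|h(c)|^z\Big)^{1/z},\qquad \mathrm{cost}(S,f)=\|d(\cdot,f)\|_S .$$

The *cost* of a solution is the $\ell_z$ norm of its assignment distances. Since $(3+\varepsilon)^2\le 9+7\varepsilon$, it suffices to approximate this cost within $3+\varepsilon$.

Fix an optimal solution, of cost $\mathrm{OPT}$, with nonempty clusters $C_i$ and centers $o_i$. Put $\mathrm{opt}_i=\mathrm{cost}(C_i,o_i)$, and put $\delta(c)=d(c,o_i)$ for $c\in C_i$.

### The scan

Fix an integer *budget* $b\ge0$. For each facility $f$, let

$$m_f=\max\{\,|S| : S\subseteq C,\ |S|\le u_f,\ \mathrm{cost}(S,f)\le b\,\}.$$

This is computed by taking clients in order of distance from $f$. Ignore the facilities with $m_f=0$. For the others, define the radius $r_f$ by

$$r_f\,m_f^{1/z}=b+1 .$$

> **Scan.** Go through the facilities in order of nonincreasing $m_f$, that is, nondecreasing $r_f$. Keep $f$ unless $k$ facilities kept earlier lie within distance $2r_f$ of it.

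Let $K_b$ be the set of kept facilities.

**Lemma 2 (few are kept).** $|K_b|\le k\,(k+\mathrm{OPT}^z)$.

*Proof.* For $f\in K_b$, let $B_f$ be the closed ball of radius $r_f$ around $f$. No point lies in $k+1$ of these balls. Otherwise the last of their centers, $f$, would have the other $k$ within distance $2r_f$ and would not have been kept. In particular, at most $k^2$ of the balls contain an optimal center.

Suppose $B_f$ contains no optimal center. Then every client $c$ satisfies

$$r_f\le d(c,f)+\mathbf 1[c\in B_f]\,\delta(c). \tag{1}$$

This is immediate for $c\notin B_f$. For $c\in B_f$ it holds because the optimal center of $c$ lies outside $B_f$. Take norms in (1) over a set $S$ that attains $m_f$. This gives $b+1\le b+\|\delta\|_{S\cap B_f}$, so

$$\sum_{c\in C\cap B_f}\delta(c)^z\ge1 .$$

Sum this over all such balls. Each client is counted at most $k$ times, so there are at most $k\cdot\mathrm{OPT}^z$ of them. ∎

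**Lemma 3 (enough are kept).** *If $T\ge \mathrm{OPT}$ is an integer, then some solution of cost at most $3\,\mathrm{OPT}+4k$ opens only facilities of $K=K_0\cup\dots\cup K_T$.*

*Proof.* We keep the optimal clusters and change only their centers. Centers in $K$ stay. We replace the others one at a time.

Let $f=o_i\notin K$, and consider the scan with budget $b=\lceil \mathrm{opt}_i\rceil\le T$. The set $C_i$ shows that $m_f\ge|C_i|\ge 1$, so $f$ was scanned and rejected. Hence $k$ earlier members of $K_b$ lie within $2r_f$ of $f$. The other clusters occupy at most $k-1$ of them, so one of them, $g$, is free.

Since $g$ was scanned before $f$,

$$u_g\ge m_g\ge m_f\ge|C_i| .$$

Thus $g$ can serve $C_i$, and it does so at cost

$$\mathrm{cost}(C_i,g)\le \mathrm{opt}_i+2r_f|C_i|^{1/z}\le \mathrm{opt}_i+2(b+1)\le 3\,\mathrm{opt}_i+4. \tag{2}$$

Take the $\ell_z$ norm over the at most $k$ clusters. ∎

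### The algorithm

It remains to choose the unit of length so that $4k$ is negligible. Put $T=\lceil 8k/\varepsilon\rceil$. For every positive number $G=2^j d(c,f)$, where $c\in C$, $f\in F$ and $j\in\{0,\dots,\lfloor\log_2 n\rfloor\}$, do the following.

1. Rescale the metric so that $G$ becomes $4k/\varepsilon$.
2. Compute $K=K_0\cup\dots\cup K_T$.
3. If $|K|\le (T+1)\,k\,(k+T^z)$, evaluate every subset of $K$ of size at most $k$ by min-cost flow.

Return the feasible solution found that is cheapest in the original metric. There are polynomially many values of $G$, and the threshold in step 3 is $(k/\varepsilon)^{O(1)}$. So the running time is $(k/\varepsilon)^{O(k)}n^{O(1)}$.

Suppose $\mathrm{OPT}>0$. Since $\max_c\delta(c)\le \mathrm{OPT}\le n\max_c\delta(c)$, some $G$ satisfies $G\le\mathrm{OPT}\le2G$. After rescaling,

$$4k/\varepsilon\le \mathrm{OPT}\le T.$$

By Lemma 2, the test in step 3 is passed. By Lemma 3, we find a solution of cost at most $3\,\mathrm{OPT}+4k\le(3+\varepsilon)\mathrm{OPT}$.

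Suppose $\mathrm{OPT}=0$. The smallest $G$ makes every positive client–facility distance exceed $4k$, so the solution of Lemma 3 has cost $0$. If there is no positive distance, simply open the $k$ facilities of largest capacity.

This proves Theorem 1. ∎

## 3. Supplement: the Euclidean theorems

Now let the points lie in a Euclidean space of arbitrary dimension. We work with real arithmetic, and running times include a polynomial factor in the dimension. The following recovers Theorems 2 and 3 of [1].

**Theorem 4.** *Euclidean capacitated $k$-median and $k$-means have $(1+\varepsilon)$-approximations running in time $(k/\varepsilon)^{k\varepsilon^{-O(1)}}n^{O(1)}$ in both of these settings.*

*(a) The facility set is finite and the capacities are arbitrary. Here the algorithm is deterministic.*

*(b) Centers may be placed anywhere, possibly at the same point, and the capacities are uniform. Here the algorithm succeeds with high probability.*

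We keep the notation of Section 2. It suffices to achieve cost $(1+O(\varepsilon))\mathrm{OPT}$.

### 3.1 A finite facility set

We use the same scan with a stricter rejection rule. Geometry enters only in the analysis, through the following version of the classical perceptron argument.

**Lemma 5.** *Let $X$ be a finite set of points and let $0<\gamma<1$. The unit ball can be split into $(|X|+2)^{O(\gamma^{-4})}$ parts so that $|d(w,f)-d(w,g)|\le\gamma$ whenever $w\in X$ and $f,g$ lie in the same part.*

*Proof.* Put $\theta=\gamma^2/5$. Given $f$ in the unit ball, start with $y=0$. While some $v=\pm w/|w|$, with $w\in X\setminus\{0\}$, satisfies $\langle f-y,v\rangle>\theta$, add $\theta v$ to $y$. Each step decreases $|f-y|^2$ by more than $\theta^2$, so there are at most $\theta^{-2}$ steps.

Label $f$ by the final $y$ and by $\lfloor |f|^2/\theta\rfloor$. There are at most $(2|X|+1)^{\theta^{-2}}(1+1/\theta)$ labels. If $f$ and $g$ have the same label and $w\in X$, then

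$$|w-g|^2-|w-f|^2=2\langle w,f-g\rangle+|g|^2-|f|^2\le4\theta|w|+\theta\le 2\gamma|w-f|+\gamma^2,$$

where the last step uses $|w|\le|w-f|+1$. Hence $|w-g|\le|w-f|+\gamma$. The same holds with $f$ and $g$ exchanged. ∎

*Proof of Theorem 4(a).* Say that $g$ *imitates* $f$ if $d(f,g)\le2r_f$ and all but at most $\varepsilon^zm_f$ clients $c$ satisfy

$$d(c,g)\le d(c,f)+3\varepsilon r_f .$$

In the scan, keep $f$ unless $k$ facilities kept earlier imitate it.

**Cost.** The proof of Lemma 3 applies with (2) replaced by

$$\mathrm{cost}(C_i,g)\le\mathrm{opt}_i+3\varepsilon r_fm_f^{1/z}+2r_f(\varepsilon^zm_f)^{1/z}=\mathrm{opt}_i+5\varepsilon(b+1)\le(1+5\varepsilon)\mathrm{opt}_i+4 .$$

So $K$ contains the centers of a solution of cost at most $(1+5\varepsilon)\mathrm{OPT}+4k$.

**Size.** Assume $\mathrm{OPT}\le T$. If every point lies in at most $p$ kept balls, the proof of Lemma 2 gives $|K_b|\le p(k+T^z)$. We show that this holds with

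$$p=(k\varepsilon^{-1}\log n)^{O(\varepsilon^{-4})}.$$

All radii lie in $[(b+1)/n,\,b+1]$, which is covered by $O(\log n)$ intervals $[\rho,2\rho]$. Fix one such interval and a point $x$. It suffices to bound the size of

$$Q=\{f\in K_b : x\in B_f,\ \rho\le r_f\le2\rho\}.$$

Let $H=\{c:\delta(c)>\varepsilon\rho\}$ and $\alpha=(\varepsilon^2/(2T))^z$. Since $|H|\le(T/(\varepsilon\rho))^z$, every $f\in Q$ satisfies

$$\alpha|H|\le(\varepsilon/(2\rho))^z\le\varepsilon^zm_f .$$

For $f,g\in Q$, put $E_{fg}=\{c\in H:d(c,g)>d(c,f)+\varepsilon\rho\}$. If $|E_{fg}|>\alpha|H|$, then $\lceil3\alpha^{-1}\ln n\rceil$ independent uniform points of $H$ all miss $E_{fg}$ with probability at most $n^{-3}$. There are at most $n^2$ pairs $f,g$. So some set of at most that many points meets every $E_{fg}$ of size greater than $\alpha|H|$. Let $X$ be this set together with the optimal centers.

Apply Lemma 5, with $\gamma=\varepsilon/2$, to the ball of radius $2\rho$ around $x$. It splits $Q$ into $(k\varepsilon^{-1}\log n)^{O(\varepsilon^{-4})}$ parts. Within a part, the distances to any point of $X$ agree up to $\varepsilon\rho$.

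Suppose $f$ and $g$ lie in the same part and $g$ was scanned first. Then:

- $d(f,g)\le r_f+r_g\le2r_f$, because both balls contain $x$.
- $E_{fg}$ misses $X$, so $|E_{fg}|\le\alpha|H|\le\varepsilon^zm_f$.
- Each client $c\notin H$ is within $\varepsilon\rho$ of a point of $X$, so $d(c,g)\le d(c,f)+3\varepsilon\rho$.

Thus $g$ imitates $f$. Each part therefore has at most $k$ members, which proves the bound on $p$.

**Algorithm.** Run the algorithm of Section 2 with the new scan and the threshold $(T+1)p(k+T^z)$. It returns a solution of cost at most $(1+6\varepsilon)\mathrm{OPT}$ in time $(k\varepsilon^{-1}\log n)^{O(k\varepsilon^{-4})}n^{O(1)}$. Since $(\ln n)^s\le s!\,n$ for every positive integer $s$, this time is $(k/\varepsilon)^{O(k\varepsilon^{-4})}n^{O(1)}$. ∎

### 3.2 Centers anywhere

Sampling-based schemes for this setting are known [9, 10]. The following short version combines distance-weighted sampling, as in [10], with steps toward a witness point, in the style of Bădoiu and Clarkson [11].

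*Proof of Theorem 4(b).* Place $k$ facilities at each client and apply Theorem 1. Moving each $o_i$ to the nearest client of $C_i$ at most doubles the optimal cost, so the resulting solution costs at most $8\,\mathrm{OPT}$. If its cost is $0$, we are done. Otherwise $\mathrm{OPT}>0$. Let $A$ be its set of centers and put $a(c)=d(c,A)$, so that $\|a\|_C\le8\,\mathrm{OPT}$.

A *sample* is, with equal probability, either a uniform point of $A$ or a client drawn with probability proportional to $a(c)^z$. If $a\equiv0$, we always draw from $A$. Put $\lambda=\varepsilon\,\mathrm{OPT}/k$ and $q=\frac12(\varepsilon/(24k))^z$. These definitions give:

> $(*)$ If a region $R$ meets $A$, or if $\|a\|_{C\cap R}\ge\lambda/3$, then a sample lies in $R$ with probability at least $q$.

Let $t=(1+\varepsilon)^{-2}$ and $L=\lceil\log_{1+\varepsilon}(1/\varepsilon)\rceil$. A *walk* starts at a sample and takes $L$ steps. Each step draws a fresh sample $w$ and moves from the current point $g$ to $g'=tg+(1-t)w$.

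Fix a cluster $C_i$ with center $o=o_i$, and define $r$ by $r|C_i|^{1/z}=\mathrm{opt}_i+\mathrm{OPT}/k$. Call $g$ *good* if

$$\mathrm{cost}(C_i,g)\le(1+\varepsilon)\mathrm{opt}_i+\lambda .$$

Every point within $\varepsilon r$ of $o$ is good.

**The start.** Let $R$ be the closed ball of radius $r$ around $o$. If $R$ misses $A$, then $r\le d(c,o)+\mathbf 1[c\in R]\,a(c)$ for every client, as in (1). Taking norms over $C_i$ gives $\|a\|_{C\cap R}\ge\mathrm{OPT}/k$. By $(*)$, the walk starts within $r$ of $o$ with probability at least $q$.

**A step.** Suppose $g$ is not good, and let $R=\{w:|w-g|\ge(1+\varepsilon)|w-o|\}$. If $R$ misses $A$, then every client satisfies

$$d(c,g)\le(1+\varepsilon)d(c,o)+3\cdot\mathbf 1[c\in R]\,a(c).$$

This is immediate for $c\notin R$. For $c\in R$, the nearest $y\in A$ lies outside $R$, so $d(c,g)\le a(c)+(1+\varepsilon)d(y,o)$, and $d(y,o)\le a(c)+d(c,o)$. Taking norms over $C_i$ gives $\|a\|_{C\cap R}>\lambda/3$, because $g$ is not good.

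By $(*)$, the next sample $w$ lies in $R$ with probability at least $q$. In that case

$$|g'-o|^2=t|g-o|^2+(1-t)\big(|w-o|^2-t|w-g|^2\big)\le t|g-o|^2,$$

so the distance to $o$ shrinks by a factor of at least $1+\varepsilon$.

**Algorithm.** By the choice of $L$, a walk visits a good point for $C_i$ with probability at least $q^{L+1}$. Run $\lceil q^{-L-1}\ln(2k)\rceil$ independent walks. With probability at least $1/2$, they visit a good point for every cluster.

Evaluate all $k$-tuples of visited points by min-cost flow. Since the capacities are uniform, the good points can serve the optimal clusters. So the best tuple costs at most

$$(1+\varepsilon)\mathrm{OPT}+k\lambda=(1+2\varepsilon)\mathrm{OPT}.$$

The running time is $(k/\varepsilon)^{O(kL)}n^{O(1)}$, where $L=O(\varepsilon^{-1}\log(1/\varepsilon))$. Repeating the procedure $O(\log n)$ times gives success with high probability. ∎

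## References

1. V. Cohen-Addad and J. Li. On the fixed-parameter tractability of capacitated clustering. ICALP 2019. arXiv:2208.14129.
2. M. Adamczyk, J. Byrka, J. Marcinkowski, S. M. Meesum and M. Włodarczyk. Constant-factor FPT approximation for capacitated $k$-median. ESA 2019. arXiv:1809.05791.
3. M. Prabhu, C. Schwiegelshohn, S. Shyam and E. Waingarten. Coresets for capacitated clustering via dual concentration. arXiv:2611.09600, 2026.
4. D. Goyal, R. Jaiswal and A. Kumar. FPT approximation for constrained metric $k$-median/means. IPEC 2020. arXiv:2007.11773.
5. Q. Feng, Z. Zhang, Z. Huang, J. Xu and J. Wang. A unified framework of FPT approximation algorithms for clustering problems. ISAAC 2020.
6. H. Dai, S. Li and S. Peng. On tight FPT time approximation algorithms for $k$-clustering problems. ICALP 2026. arXiv:2512.04614.
7. R. R. Mettu and C. G. Plaxton. The online median problem. SIAM J. Comput. 32(3), 2003.
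8. M. Charikar, S. Guha, É. Tardos and D. B. Shmoys. A constant-factor approximation algorithm for the $k$-median problem. J. Comput. Syst. Sci. 65(1), 2002.
9. H. Ding and J. Xu. A unified framework for clustering constrained data without locality property. SODA 2015.
10. A. Bhattacharya, R. Jaiswal and A. Kumar. Faster algorithms for the constrained $k$-means problem. Theory Comput. Syst. 62(1), 2018.
11. M. Bădoiu and K. L. Clarkson. Smaller core-sets for balls. SODA 2003.
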